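# Parity and surface superconductivity at diffusive boundaries

Claude

*Autonomous unpublished manuscript*

## Abstract

The linearized gap equation of a clean superconductor with a diffusive boundary is analyzed at all temperatures below $T_c$. For odd parity pairing $H_{c3}=H_{c2}$ exactly, for any Fermi surface, field direction and number of order parameter components, and no convex sample nucleates above $H_{c2}$. For a one-component even parity polynomial gap on a spherical Fermi surface, $H_{c3}>H_{c2}$ at every temperature, for all but finitely many field directions. For $d$-wave pairing on a cylindrical Fermi surface the effect is large at low temperature: $H_{c3}/H_{c2}>1.17$ for every boundary parallel to the axial field, and $H_{c3}/H_{c2}>1.30$ for the two-component order parameter. An anisotropic superconductor therefore does not need a cleaved surface to show surface superconductivity.

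74.60.Ec, 74.70.Tx

---

Superconductivity can nucleate at a surface in fields above the bulk upper critical field $H_{c2}$ [1]. The observation of this effect in UPt$_3$ [2] suggested that the surface critical field $H_{c3}$ could identify the pairing symmetry, and led to calculations for specular boundaries [3,4]. Real surfaces are often diffusive, and such surfaces break anisotropic pairs [5]. Agterberg and Walker [6] calculated the Ginzburg-Landau boundary condition at a diffusive surface for general gap symmetry. They found that surface superconductivity is almost entirely removed near $T_c$ unless the gap is isotropic, and inferred that it requires a cleaved surface in anisotropic materials. The calculations of $H_{c3}$ beyond the Ginzburg-Landau regime that are known to us concern isotropic pairing [7,8]. In particular, Xie *et al.* [8] obtained $H_{c3}/H_{c2}\approx2.04$ for a diffusive surface at $T=0$. Here we treat unconventional pairing at all temperatures. First we show that the sign of the reflected part of the kernel is the parity of the gap, which settles the odd parity case. Then we prove a converse for even parity, and finally we bound the size of the effect for $d$-wave pairing.

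In Ginzburg-Landau theory the surface enters through an extrapolation length $b$. The values found in Ref. [6] are mostly of the order of the coherence length $\xi_0$, for both parities. Every $b>0$ gives $H_{c3}>H_{c2}$, with an excess that is exponentially small in $\xi^2(T)/b^2$ [9]. That theory cannot decide whether the excess is real. The nucleus lies at a depth of order $\xi^2(T)/b$, and its tail at the surface varies on the scale $b$, where the gradient expansion is uncontrolled. We therefore keep the magnetic field in the microscopic kernel.

The model is that of Ref. [6]: weak coupling in one representation, ballistic motion, no spin flip at the wall, and only the orbital effect of a uniform field. We set $\hbar=k_B=1$. The Fermi surface is inversion symmetric and has bounded velocity $\mathbf v$, and $\langle\cdots\rangle$ is the normalized average over it. The gap is $\Delta(\mathbf R,\mathbf k)=\sum_i\eta_i(\mathbf R)\phi_i(\mathbf k)$. The orthonormal $\phi_i$ are scalars for singlet pairing and vectors for triplet pairing, and $\phi_i(-\mathbf k)=P\phi_i(\mathbf k)$ with $P=\pm1$. The sum over trajectories in the correlation function method [10] is generated by

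$$(\nu+\mathbf v\cdot\mathbf D)f_\nu=\Delta,\qquad \nu=2\pi T(2n+1),\quad n\ge0, \tag{1}$$

where $\mathbf D=\nabla-(2ie/c)\mathbf A$. At a diffusive wall the amplitude re-emitted in every direction is

$$f_\nu^{\rm out}=\langle v_nf_\nu\rangle_+/\langle v_n\rangle_+ . \tag{2}$$

Here $v_n$ is the velocity along the outward normal, and the subscript $+$ restricts the integration to $v_n>0$ without changing its normalization. In a sample $\Omega$ the quadratic part of the free energy is proportional to

$$Q_\Omega[\eta]=\|\Delta\|^2\ln\frac T{T_c}+4\pi T\sum_\nu\left[\frac{\|\Delta\|^2}{\nu}-{\rm Re}\,(\Delta,f_\nu)\right], \tag{3}$$

where $(\Delta,f)=\int_\Omega d^3R\,\langle\Delta^*f\rangle$. Multiplying Eq. (1) by $f_\nu^*$ and integrating gives $\|f_\nu\|\le\|\Delta\|/\nu$, so each term of the sum is nonnegative. The nucleation field is the supremum of the fields at which $Q_\Omega$ takes a negative value. It is $H_{c2}$ for all of space, where we write $Q_\infty$, and $H_{c3}$ for a half-space.

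Let $\Omega$ be convex and extend $\Delta$ by zero outside it. A straight path that leaves $\Omega$ never returns, so the unreflected part of $f_\nu$ is the solution in all of space,

$$u_\nu(\mathbf R,\mathbf k)=\int_0^\infty dt\,e^{-\nu t}\,U(\mathbf R,\mathbf R-\mathbf vt)\,\Delta(\mathbf R-\mathbf vt,\mathbf k). \tag{4}$$

The magnetic phase factor along a straight path obeys $U(\mathbf R',\mathbf R)=U(\mathbf R,\mathbf R')^*$. For $\mathbf R$ on the wall and $v_n>0$, define $g_\nu(\mathbf R,\mathbf k)=f_\nu(\mathbf R,-\mathbf k)$ and the scalar product $[a,b]=\int dS\,\langle v_na^*b\rangle_+$.

The reflected part of $f_\nu$ at $(\mathbf R-\mathbf vt,-\mathbf k)$ is $e^{-\nu t}U(\mathbf R-\mathbf vt,\mathbf R)g_\nu(\mathbf R,\mathbf k)$. Multiply this by $\Delta^*(\mathbf R-\mathbf vt,-\mathbf k)=P\Delta^*(\mathbf R-\mathbf vt,\mathbf k)$ and integrate with the volume element $v_n\,dS\,dt$. The $t$ integral is the complex conjugate of Eq. (4), so

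$$Q_\Omega[\eta]=Q_\infty[\eta]-4\pi T\,P\sum_\nu{\rm Re}\,[u_\nu,g_\nu]. \tag{5}$$

To find the sign of the sum, give each reflection a weight $\lambda<1$. Eq. (2) then reads $g=\lambda\mathcal R(u+\mathcal Sg)$. The flux average $\mathcal R$ is an orthogonal projection for $[\,,]$. The operator $\mathcal S$ carries an emitted amplitude along a chord to the opposite wall. It has norm at most one, because the flux measure is conserved along chords. Since $\mathcal Rg=g$,

$${\rm Re}\,[u,g]=\lambda^{-1}[g,g]-{\rm Re}\,[\mathcal Sg,g]\ge0 . \tag{6}$$

The series in the number of reflections is dominated by the same series with $|\Delta|$ and no phases, whose norm is at most $\|\Delta\|/\nu$. We may therefore let $\lambda\to1$.

For odd parity, Eqs. (5) and (6) give $Q_\Omega\ge Q_\infty$, term by term in $\nu$. **No convex sample with diffusive walls then nucleates above $H_{c2}$.** This includes films, cylinders, wedges and corners.

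For a half-space the reverse inequality holds for either parity. Take a bulk state with $Q_\infty<0$ and cut it off smoothly on a large scale $L$. The commutator of the cutoff with $(\nu+\mathbf v\cdot\mathbf D)^{-1}$ is $O(1/\nu^2L)$, so $Q_\infty$ stays negative. Now translate the state magnetically to a depth $d$. Here $\mathcal S=0$, and $[u_\nu,g_\nu]\le[u_\nu,u_\nu]\le e^{-2\nu d/v_{\max}}\|\Delta\|^2/2\nu$, whose sum vanishes as $d\to\infty$. Hence

$$H_{c3}(T)=H_{c2}(T)\qquad\text{for odd parity and all }0<T<T_c, \tag{7}$$

for any Fermi surface, any number of components, and any orientation of the wall and the field. The small excess predicted from a finite $b$ is absent.

For even parity the reflected term lowers the energy, and it competes with the cost of ending $\eta$ at the wall. Consider one real basis function $\phi$, an even polynomial in $\mathbf k$. The Fermi surface is a sphere, or a cylinder with its axis along the field. Let the field define the $z$ axis, which need not be a crystal axis, and take any wall parallel to it, with normal $x$. We measure lengths in units of $\ell=(c/2|e|H)^{1/2}$ and velocities in units of $v_F$, and write $(v_x,v_y)=v_\perp(\cos\theta,\sin\theta)$. The frequencies become $\nu=(n+\frac12)\delta$ with $\delta=4\pi T\ell/v_F$.

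In the Landau gauge the problem separates according to the momenta along the wall. The momentum along $z$ is $q$. The other momentum fixes the position $s$ of the wall relative to the guiding center, so that the sample is $x<s$ and $\mathbf v\cdot\mathbf D=v_x\partial_x+iv_yx+iv_zq$. Let $\eta_<$ and $\eta_>$ be the parts of a function $\eta(x)$ in $x<s$ and $x>s$. Eq. (5) becomes

$$Q_{s,q}=(\eta_<,E_q\eta_<)-\mathcal G,\qquad \mathcal G=\frac{\delta}{\langle v_x\rangle_+}\sum_\nu|a_\nu|^2,\qquad a_\nu=\langle v_xu_\nu(s)\rangle_+ , \tag{8}$$

with the bulk operator

$$E_q=\langle\phi^2\,\Psi(v_zq+v_\perp X_\theta)\rangle,\qquad \Psi(p)={\rm Re}\,\psi\!\left(\tfrac12+\frac{ip}\delta\right)-\psi(\tfrac12)+\ln\frac T{T_c}. \tag{9}$$

Here $\psi$ is the digamma function and $X_\theta=-i\cos\theta\,\partial_x+x\sin\theta$. Write $\eta=e^{-x^2/2}G(x)$ and $\zeta=e^{-i\theta}$. The bulk solution of Eq. (1) for the untruncated $\eta$ is

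$$f_\nu^\infty(s)=\phi\,e^{-s^2/2}\int_0^\infty dt\,\exp\!\left[-\nu t+stv_\perp\zeta-\tfrac14v_\perp^2t^2(1+\zeta^2)-iqv_zt\right]G(s-v_xt), \tag{10}$$

and it equals $u_\nu(s)$ for $v_x>0$. For a smooth, rapidly decreasing $\eta$, the first term of Eq. (8) is continuous in $s,q,H$, and $\mathcal G$ is a sum of nonnegative continuous terms. A negative value of $Q_{s,q}$ therefore persists in a neighborhood. One such value at $H=H_{c2}$ proves $H_{c3}>H_{c2}$.

Expand $\phi=\sum_{|m|\le M}\phi_m(v_z)e^{im\theta}$, where $M$ is the highest harmonic about the field, and suppose that

$$\gamma=\langle\phi_M\,v_\perp^{M+2}\rangle\ne0 . \tag{11}$$

We shall prove that then

$$H_{c3}(T)>H_{c2}(T)\qquad\text{for every wall parallel to the field and all }0<T<T_c. \tag{12}$$

Condition (11) always holds on the cylinder. On the sphere, write $\phi$ as a homogeneous polynomial of degree $l$ that is not divisible by $k^2$. Its harmonic $m=l$ is $2^{-l}\phi(\hat{\mathbf x}-i\hat{\mathbf y})v_\perp^l$, and Eq. (11) holds whenever this is nonzero. The polynomial has at most $2l$ zeros on the complex conic $k^2=0$, and each conjugate pair of zeros corresponds to one field axis. Thus Eq. (12) holds for all but at most $l$ field axes.

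The proof uses the bulk solution, cut off at a wall far out in its tail, as a trial function. Below, $C$ denotes positive constants that may depend on $\phi$, $T$ and the bulk solution, but not on the large parameters.

We first need the structure of $E_q$. Let $N$ be the oscillator number operator and $\chi_n$ its normalized eigenfunctions, which obey $|\chi_n|\le\pi^{-1/4}$ [11]. The function $\chi_n'^2+(2n+1-x^2)\chi_n^2$ has derivative $-2x\chi_n^2$ and vanishes at infinity. It is therefore at most $\int|x|\chi_n^2\,dx\le(n+\frac12)^{1/2}$, which gives

$$\chi_n(x)^2\le\frac{(n+\frac12)^{1/2}}{2n+1-x^2}\qquad(x^2<2n+1). \tag{13}$$

Since $X_\theta=e^{i(\pi/2-\theta)N}x\,e^{-i(\pi/2-\theta)N}$, the average over $\theta$ connects only Landau levels with $|n-n'|\le2M$. This is the usual level mixing of anisotropic pairing [12].

In the state $\chi_n$ the variable $Y=x/(n+\frac12)^{1/2}$ has unit mean square, and by Eq. (13) its density is at most one for $|Y|\le1$. Up to a bounded term, $\Psi(v_zq+v_\perp x)-\frac12\ln(n+\frac12)$ lies between $\ln(v_\perp|Y|)$ and $\ln(\sqrt2+|Y|)$. Its root mean square is therefore at most $C(1+|\ln v_\perp|)$, which is integrable over the Fermi surface. Consequently

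$$E_q=\tfrac12\ln(N+\tfrac12)+V, \tag{14}$$

where $V$ has bounded matrix elements that vanish for $|n-n'|>2M$. In particular, the spectrum of $E_q$ is discrete.

The lowest eigenvalue is continuous in $q$ and $H$, since $\Psi$ is Lipschitz in $p$ and in $\ln\delta$. On the cylinder $q$ plays no role. On the sphere the eigenvalue diverges with $|q|$, because for almost every $\theta$ the $v_z$ average of $\phi^2\Psi(v_zq+v_\perp x)$ diverges uniformly in $x$. For small $H$ it is negative at $q=0$, since $\Psi\to\ln(T/T_c)$.

For large $H$ it is positive for all $q$. To see this, replace $\Psi$ in $E_q$ by the indicator function of $|p|\le a$. The resulting banded matrix has elements of at most $C\langle\min(1,a/v_\perp)\rangle$, so its norm is below $\frac12$ for small $a$. Then $E_q\ge\frac12[\Psi(0)+\Psi(a)]$, which diverges as $\delta\to0$. It follows that $0<H_{c2}<\infty$, and that at $H_{c2}$ there are a $q$ and a normalized $\eta=\sum c_n\chi_n$ with $E_q\eta=0$. We fix these.

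Next we control the tail of $\eta$. Let $r$ be large and put $\epsilon=(\ln r)^{-1/(M+1)}$. For $n\ge r$, Eq. (14) gives

$$\sup_{j\ge n}|c_j|\le\frac{C}{\ln r}\sup_{j\ge n-2M-2}|c_j| ,$$

and iteration gives $|c_n|^2\le(C\epsilon)^{n-r}$. Hence $\sum|c_n|^2\beta^{-n}\le C\beta^{-r}$ when $\beta$ is a suitable constant multiple of $\epsilon$. For complex $w$ and $\beta\le\frac12$, Mehler's formula gives $\sum\beta^n|e^{w^2/2}\chi_n(w)|^2\le Ce^{4\beta|w|^2}$. By the Cauchy-Schwarz inequality $G$ is entire, and

$$|G(w)|\le\exp[C_0\epsilon(r^2+|w|^2)]. \tag{15}$$

We claim that there is a point $s\in[r/2,5r/2]$ with $G(s)\ne0$ such that, for all complex $w$,

$$|G(s+w)|\le|G(s)|\exp[C\epsilon(r|w|+|w|^2)]. \tag{16}$$

Fix $w_0$ with $G(w_0)\neq0$. The two-constants theorem in the disc $|w|<3r$, slit along $[r,2r]$, gives

$$\ln|G(w_0)|\le h\ln\max_{[r,2r]}|G|+(1-h)\ln\max_{|w|=3r}|G| .$$

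The harmonic measure $h$ of the slit at $w_0$ tends to a positive constant, by scaling. So some $x_r\in[r,2r]$ has $|G(x_r)|\ge e^{-C_1\epsilon r^2}$. Put $F(w)=G(w)e^{-K\epsilon(w-x_r)^2}$. Eq. (15) gives

$$\ln|F(x+iy)|\le9C_0\epsilon r^2+(C_0+K)\epsilon y^2-(K-2C_0)\epsilon(x-x_r)^2 .$$

Choose $K>38C_0+4C_1$. The maximum of $|F|$ on the real axis is then attained at a point $s$ with $|s-x_r|<r/2$. By the three-lines theorem $m(y)=\ln\sup_x|F(x+iy)|$ is convex, and we have just shown that $m(y)-m(0)\le C\epsilon(r^2+y^2)$. Convexity on $[0,r]$ and $[-r,0]$ improves this to $m(y)-m(0)\le C\epsilon(r|y|+y^2)$. Restoring the Gaussian factor proves Eq. (16).

We place the wall at this $s$ and estimate the first term of Eq. (8). Since $E_q\eta=0$, it equals $(\eta_>,E_q\eta_>)$. For $w\ge0$ and large $r$, Eq. (16) and Cauchy's estimate on a circle of radius $1/s$ give

$$|\eta(s+w)|\le|\eta(s)|e^{-sw/2},\qquad|\eta'(s+w)|\le Cs|\eta(s)|e^{-sw/2}.$$

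We use Eq. (14) together with the spectral identity

$$(\eta_>,\ln(1+N)\eta_>)=\int_1^\infty\frac{d\kappa}\kappa\,\min_{\varphi}\left[\|\eta_>-\varphi\|^2+\frac{(\varphi,N\varphi)}\kappa\right].$$

For $\kappa\le s^2$ take $\varphi=0$, which makes the bracket at most $|\eta(s)|^2/s$. For $\kappa>s^2$ take $\varphi=\eta_>\min[1,\sqrt\kappa\,(x-s)]$, which makes it at most $C|\eta(s)|^2/\sqrt\kappa$. Therefore

$$(\eta_<,E_q\eta_<)\le C|\eta(s)|^2\,\frac{\ln r}{s}. \tag{17}$$

It remains to bound $\mathcal G$ from below. For $v_x<0$ we have $|v_xf^\infty_\nu(s)|\le C\int_s^\infty|\eta|\,dx\le C|\eta(s)|/s$. We may thus complete the angular average:

$$a_\nu=J_\nu+O(|\eta(s)|/s),\qquad J_\nu=\langle v_xf_\nu^\infty(s)\rangle . \tag{18}$$

Consider the frequencies $\nu=\rho s$ with $\rho_0\le\rho\le2\rho_0$, where $\rho_0=(\ln r)^{-2/(4M+5)}$. As $r\to\infty$ we have $\rho\to0$, $\nu\to\infty$ and $\epsilon/\rho^2\to0$.

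Insert Eq. (10) in $J_\nu$. With $v_x=v_\perp(\zeta+\zeta^{-1})/2$, the integrand is analytic for $\zeta\neq0$. We move the $\theta$ integral to the circle $\zeta=\rho\xi$, $|\xi|=\frac12$, and set $t=\tau/\nu$. On this circle $|v_x|\le2v_\perp/\rho$, and Eq. (16) gives

$$|G(s-v_xt)/G(s)|\le\exp[C(\epsilon/\rho^2)(\tau+v_\perp^2t^2)].$$

The exponential in Eq. (10) has modulus at most $\exp(-\tau/2-v_\perp^2t^2/8)$, so the product is at most $e^{-\tau/4}$.

At fixed $\tau$ the exponential tends to $e^{-\tau+v_\perp\tau\xi}$. The ratio $G(s-v_xt)/G(s)$ tends to one by Schwarz's lemma, since $G(s+w)/G(s)$ is bounded for $|w|\le1/\epsilon r$ and $|v_xt|=o(1/\epsilon r)$. Finally, $\rho^{M+1}v_x\phi$ is bounded and tends to $\frac12v_\perp\phi_M\xi^{-M-1}$. Dominated convergence gives, uniformly in the frequency window,

$$\frac{\nu\rho^{M+1}J_\nu}{\eta(s)}\longrightarrow\int_0^\infty d\tau\,e^{-\tau}\left\langle\frac{v_\perp\phi_M}{2}\,\frac{(v_\perp\tau)^{M+1}}{(M+1)!}\right\rangle=\frac\gamma2 . \tag{19}$$

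Hence $|a_\nu|\ge|\eta(s)|/(Cs\rho_0^{M+2})$. The window contains about $\rho_0s/\delta$ frequencies, so

$$\mathcal G\ge\frac{|\eta(s)|^2}{Cs\,\rho_0^{2M+3}}=\frac{|\eta(s)|^2}{Cs}\,(\ln r)^{1+1/(4M+5)} . \tag{20}$$

For large $r$ this exceeds the bound in Eq. (17). Thus $Q_{s,q}<0$ at $H_{c2}$, which proves Eq. (12).

The exceptional axes have a simple meaning for the even functions tabulated in Ref. [6], taken one at a time. The $A_{1g}$ functions satisfy Eq. (11) for every field direction. The others are products of linear forms, and Eq. (11) fails only when the field is normal to a nodal plane. In that case $\phi$ is odd in $v_z$, so $a_\nu=0$ at $q=0$, and no state that is uniform along the field nucleates above $H_{c2}$.

The argument above gives no useful estimate of $H_{c3}-H_{c2}$. We now obtain one at low temperature for the Fermi cylinder. We consider the $d$-wave gap $\phi=\sqrt2\cos(2\theta-2\alpha)$, with the wall normal at any angle $\alpha$ to an antinode. We also consider the two-component $E_{2g}$ order parameter with basis $e^{\pm2i\theta}$, for which $\phi^2$ in Eq. (9) becomes the matrix $\phi_i^*\phi_j$.

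The function ${\rm Re}\,\psi(\frac12+iy)-\ln|y|$ is integrable, and the $\chi_n$ are uniformly bounded. The banded matrix $E$ therefore has the form

$$E=\tfrac12\ln(H/H_0)+\hat E+O(\delta),\qquad\hat E=\langle\phi_i^*\phi_j(\ln|X_\theta|-d_0)\rangle, \tag{21}$$

with the error measured in operator norm. Here $d_n=(\chi_n,\ln|x|\,\chi_n)$, and $H_0$ is the upper critical field at $T=0$ in the lowest Landau level approximation.

The required matrix elements are

$$d_n-d_0=\sum_{\text{odd }j\le n}\frac1j,\qquad b_n=|(\chi_n,\ln|x|\,\chi_{n+4})|=\frac{(\lfloor n/2\rfloor+1)(\lfloor n/2\rfloor+2)}{\sqrt{(n+1)(n+2)(n+3)(n+4)}} . \tag{22}$$

The first follows from Mehler's formula, which gives $\sum\beta^n(d_n-d_0)=\frac1{2(1-\beta)}\ln\frac{1+\beta}{1-\beta}$. For the second, Fourier transformation gives $b_n=\frac12[n!/(n+4)!]^{1/2}\int_0^\infty ye^{-y/2}L_n^{(4)}(y)\,dy$, and these Laguerre integrals have the generating function $4/[(1-\beta)(1-\beta^2)^2]$. In particular, $b_0=1/\sqrt6$ and $b_n<\frac13$ for $n\ge1$.

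For the $d$-wave gap the off-diagonal elements of $\hat E$ have modulus $b_n/2$. We use $b_0|c_0c_4|\le\frac1{28}|c_0|^2+\frac76|c_4|^2$, and $b_n|c_nc_{n+4}|\le\frac16(|c_n|^2+|c_{n+4}|^2)$ for $n\ge1$. Since $d_4-d_0=\frac43$ and $d_n-d_0\ge1$ for $n\geq1$, this gives $\hat E\ge-\frac1{28}$. For $E_{2g}$ the matrix splits into single levels and $2\times2$ blocks with diagonal elements $d_n-d_0$, $d_{n+4}-d_0$ and coupling $b_n$. Its lowest eigenvalue is $\frac23-(11/18)^{1/2}$. Hence

$$\limsup_{T\to0}\ln\frac{H_{c2}}{H_0}\le\begin{cases}1/14&d\text{-wave},\\0.2302&E_{2g}.\end{cases} \tag{23}$$

At the surface we use the trial function $\eta=e^{-x^2/2}$ with $s=\sqrt3$. For $E_{2g}$ we put it in the component $e^{2i\theta}$. The operator $X_\theta$ is $-i\cos\theta\,\partial_x$ conjugated by the phase $e^{ix^2\tan\theta/2}$, and $\ln|{-i\partial_x}|$ has the off-diagonal kernel $-1/(2|x-x'|)$. With $Z=|x^2-x'^2|/2$, the angular averages are

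$$\langle e^{iZ\tan\theta}\rangle=e^{-Z},\qquad\langle e^{iZ\tan\theta}\cos4\theta\rangle=(Z^2-Z)e^{-Z},\qquad\langle\cos4\theta\,\ln|\cos\theta|\rangle=-\tfrac14 .$$

The $\sin4\theta$ part of $\phi^2$ does not contribute for real $\eta$. Thus $(\eta_<,\hat E\eta_<)$ equals $L_0+L_4\cos4\alpha$ for the $d$-wave gap and $L_0$ for $E_{2g}$, where $L_0$ and $L_4$ come from the isotropic and $\cos4\theta$ parts.

The isotropic part of $\hat E$ annihilates $\eta$, so $L_0$ is minus its matrix element between $\eta_<$ and $\eta_>$. Using $a=\max(|x|,|x'|)$ as an integration variable gives

$$L_0=\frac12\int_s^\infty da\,e^{-a^2}\ln\frac{4a^2}{a^2-s^2}\le\frac{e^{-3}}{4\sqrt3}\,(\ln16+\gamma_E)<0.0241, \tag{24}$$

where $\gamma_E$ is Euler's constant. For the inequality, set $y=a^2-3$, use $a\ge\sqrt3$ in the Jacobian, and apply Jensen's inequality to $\ln(3+y)$.

The $\cos4\theta$ part has the kernel $-\frac14\delta(x-x')-\frac14(Z-1)|x+x'|e^{-Z}$, and its expectation value in the full Gaussian is zero. Subtracting the region $\max(x,x')>s$ gives

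$$\begin{aligned}L_4&=\int_s^\infty da\,e^{-a^2}\left[\frac14-a^2+\frac{a^4}3+\frac{a(a-s)^3}6-\frac{(a-s)^4}{16}-\frac{(a-s)^2}4\right]\\&=\frac1{64}\left[27\sqrt3\,e^{-3}-\frac{75\sqrt\pi}2\,{\rm erfc}\sqrt3\right],\end{aligned} \tag{25}$$

so that $0.0215<L_4<0.0216$.

For the reflected term, Eq. (10) and the generating function of the Hermite polynomials $\mathcal H_n$ give $a_\nu=\int_0^\infty e^{-\nu t}A(t)\,dt$, with

$$A(t)=e^{-3/2}e^{-t^2/4}\sum_{n\geq 0}m_n\frac{\mathcal H_n(\sqrt3)}{n!}\left(\frac t2\right)^n,\qquad m_n=\langle v_x\phi\,\zeta^n\rangle_+ . \tag{26}$$

Let $\mu_n=\cos(n\pi/2)/(1-n^2)$, with $\mu_{\pm1}=\pi/4$. Then $m_n=(e^{-2i\alpha}\mu_{n-2}+e^{2i\alpha}\mu_{n+2})/(\sqrt2\,\pi)$ for the $d$-wave gap, and $m_n=\mu_{n-2}/\pi$ for $E_{2g}$.

On the cylinder $\langle v_x\rangle_+=1/\pi$. By Fatou's lemma, $\liminf_{T\to0}\mathcal G\ge\pi\int_0^\infty|a_\nu|^2d\nu$. We bound this integral by the Cauchy-Schwarz inequality, testing against the Laplace transform of $te^{-t^2/4}$. The $\nu$ integral produces $1/(t+t')$, and polar coordinates in the $(t,t')$ plane give

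$$\liminf_{T\to0}\mathcal G\ge\frac{2\sqrt\pi\,e^{-3}}{K_1}\Big|\sum_nm_nw_n\Big|^2,\qquad w_n=\frac{\mathcal H_n(\sqrt3)\,\Gamma(\frac n2+1)K_n}{n!}, \tag{27}$$

where

$$K_n=\int_0^{\pi/2}\frac{\cos^n\vartheta\,\sin\vartheta}{\cos\vartheta+\sin\vartheta}\,d\vartheta .$$

Odd $n\ge5$ do not contribute, since $m_n=0$ for them. The first $K_n$ are elementary, and they are listed with the $w_n$ in Table I.

For $n\ge8$ we use $K_n\le1/(n+1)$, Eq. (13), and $2^n\Gamma(\frac n2+1)^2/n!\le[\pi(n+1)/2]^{1/2}$. These give

$$w_n^2\le\frac{\pi e^3\,[(n+\frac12)(n+1)/2]^{1/2}}{(2n-2)(n+1)^2}<(0.59)^2 .$$

Define $S_\mp=\sum_n\mu_{n\mp2}w_n$. The terms with $n\le6$ contribute $3.1860$ to $S_-$ and $0.1908$ to $S_+$. Over even $n\ge8$, the coefficients $\mu_{n-2}$ and $\mu_{n+2}$ have equal signs, and their moduli sum to $\frac1{10}$ and $\frac1{18}$ respectively. Therefore

$$S_-+S_+>3.284,\qquad S_--S_+>2.968,\qquad S_->3.126 . \tag{28}$$

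Since $e^{-3}/(\pi^{3/2}K_1)>0.02373$, the right side of Eq. (27) exceeds $0.2559\cos^22\alpha+0.2090\sin^22\alpha$ for the $d$-wave gap and $0.4637$ for $E_{2g}$. After subtracting $L_0+L_4\cos4\alpha$ or $L_0$, the net gain exceeds $0.206$ for every $\alpha$ in the first case and $0.4396$ in the second.

Because $\|\eta_<\|^2<\sqrt\pi$, Eqs. (8) and (21) show that at sufficiently low temperature $Q_{s,q}<0$ for $\ln(H/H_0)=0.232$ and $0.496$ respectively. Comparison with Eq. (23) gives

$$\liminf_{T\to0}\frac{H_{c3}}{H_{c2}}>\begin{cases}1.17&d\text{-wave, every }\alpha,\\1.30&E_{2g}.\end{cases} \tag{29}$$

The results are collected in Table II. They do not conflict with the smallness of $H_{c3}-H_{c2}$ found near $T_c$ in Ref. [6]. They show that the suppression is exact at all temperatures for odd parity, and that it can fail substantially at low temperature for even parity. This is so even for the $d$-wave wall with $\alpha=\pi/4$, where a specular surface is most strongly pair breaking. The origin of the difference is visible in Eq. (26). Seen from the wall, a displaced Landau orbit contains all the harmonics $\zeta^n$, and these can cancel the angular variation of the gap. A reflected amplitude then survives the diffusive average, and the parity decides whether it raises or lowers the energy.

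All of these statements assume a clean sample, completely diffusive scattering, and no paramagnetic limiting. Eq. (12) concerns the weak coupling limit, and its proof gives no measurable lower bound. For multicomponent even parity pairing we have treated only the $E_{2g}$ example, and we have not excluded states modulated along an exceptional field axis. Within these limits, surface superconductivity on a fully diffusive face rules out odd parity pairing, and the place to look for it is at low temperature. Its loss in UPt$_3$ after the crystals were cut, as discussed in Ref. [6], agrees with Eq. (7) but does not by itself determine the parity.

## TABLES

| $n$ | $\mathcal H_n(\sqrt3)$ | $K_n$ | $w_n$ |
|---|---|---|---|
| 0 | $1$ | $\pi/4$ | $0.78540$ |
| 1 | $2\sqrt3$ | $1-\ln(1+\sqrt2)/\sqrt2$ | $1.15669$ |
| 2 | $10$ | $1/4$ | $1.25$ |
| 3 | $12\sqrt3$ | $K_1/2$ | $0.86752$ |
| 4 | $12$ | $1/4-\pi/32$ | $0.15183$ |
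| 6 | $-552$ | $5/24-\pi/32$ | $-0.50673$ |

TABLE I. The coefficients in Eq. (27). The last column gives the rounded values of the closed forms.

| Pairing | Fermi surface | Field | Temperature | $H_{c3}/H_{c2}$ |
|---|---|---|---|---|
| odd, any number of components | any | any | $0<T<T_c$ | $=1$ |
| even, one real polynomial component of degree $l$ | sphere | parallel to the wall, except for at most $l$ axes | $0<T<T_c$ | $>1$ |
| even, one real polynomial component | cylinder | axial, parallel to the wall | $0<T<T_c$ | $>1$ |
| $d$-wave, any $\alpha$ | cylinder | axial, parallel to the wall | $T\to0$ | $>1.17$ |
| two-component $E_{2g}$ | cylinder | axial, parallel to the wall | $T\to0$ | $>1.30$ |

TABLE II. The surface critical field at a diffusive boundary, from Eqs. (7), (12) and (29).
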